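\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\varPi}
\newcommand{\G}{\varGamma}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dT}{d_{\mathcal T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\LARGE Limit shape of random convex polygonal lines:\\[.3pc]
The exact range of universality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
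\end{center}

\begin{abstract}
We consider convex lattice polygonal lines from the origin to $n=(n_1,n_2)$, where an edge made of $k$ primitive steps carries a weight $b_k\ge0$. Bogachev (2014) showed that for $n_1\asymp n_2$ the limit shape is the parabola arc $\gamma^*$ of the uniform model, under analytic conditions on $\ln\sum_k b_ku^k$. We find the necessary and sufficient condition: with $h(y)=\max_{k\le y}\ln b_k$, the function $y\mapsto1+\int_1^y h(u)^3u^{-3}\,\dif u$ must be slowly varying. In particular, the bound $b_k\le\exp(Ck^{2/3})$ suffices, and no weaker growth bound does. We also determine how thin the rectangle $[0,n_1]\times[0,n_2]$ may be. For instance, if $b_k\le\exp(C\sqrt k)$, then $\gamma^*$ is the limit shape exactly when $n_1=o(n_2^2)$ and $n_2=o(n_1^2)$. The convergence comes from a large deviation principle whose rate function does not depend on the weights.

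\medskip\noindent\emph{MSC}: Primary 52A22; Secondary 05A17, 60C05, 60F10
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

Let $\CP$ be the set of \emph{convex lattice polygonal lines}: paths from the origin with finitely many edges, vertices in $\ZZ^2$, and slopes increasing strictly within $[0,\infty]$. Those ending at $n=(n_1,n_2)$ form the set $\CP_n$. Every edge has the form $kx$, where $x$ belongs to
\[
\X:=\{x\in\ZZ_+^2\colon\gcd(x_1,x_2)=1\}.
\]
We call $x$ the \emph{direction} and $\nu(x):=k$ the \emph{multiplicity} of the edge, and put $\nu(x):=0$ for unused directions. This identifies $\CP$ with the set of finitely supported functions $\nu\colon\X\to\ZZ_+$. Given \emph{weights} $b_0=1$ and $b_1,b_2,\ldots\ge0$, the \emph{multiplicative measure} on $\CP_n$ is
\begin{equation}\label{eq:P}
P_n(\G):=\frac{b(\G)}{B_n},\qquad b(\G):=\prod_{x\in\X}b_{\nu(x)},\qquad B_n:=\sum_{\G\in\CP_n}b(\G).
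\end{equation}
We assume that $\gcd\{k\ge1\colon b_k>0\}=1$. This is only a normalization: if the greatest common divisor is $d$, replace $b_k$ by $b_{dk}$ and $n$ by $n/d$. Then $B_n>0$ once $n_1$ and $n_2$ are large (Lemma~\ref{lm:close}).

Let $\tilde\G$ be the image of $\G$ under $(x_1,x_2)\mapsto(x_1/n_1,x_2/n_2)$, and let $\tilde\xi(t)$ be the sum of the edges of $\tilde\G$ with slope at most $t$. The parabola arc $\gamma^*=\{\sqrt{1-x_1}+\sqrt{x_2}=1\}$ is parameterized by its slope as $g^*(t)=(1+t)^{-2}(t^2+2t,\,t^2)$. As in \cite{BZ,B}, we use the tangential distance
\[
\dT(\tilde\G,\gamma^*):=\sup_{0\le t\le\infty}|\tilde\xi(t)-g^*(t)|.
\]
We say that $\gamma^*$ is the \emph{limit shape} along a sequence of endpoints $n$ if $\dT(\tilde\G,\gamma^*)\to0$ in $P_n$-probability. The Hausdorff distance leads to the same notion (Remark~\ref{rm:H}). A sequence is \emph{balanced} if $n_1\asymp n_2$.

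For the uniform measure ($b_k\equiv1$) the limit shape was identified by Vershik \cite{V}, B\'ar\'any \cite{Ba} and Sinai \cite{S}, and a large deviation principle was obtained by Vershik and Zeitouni \cite{VZ}. Vershik and Prokhorov conjectured that $\gamma^*$ is shared by whole classes of measures. Bogachev and Zarbaliev \cite{BZ} confirmed this for $b_k=\binom{r+k-1}{k}$. The most general result known to us is due to Bogachev \cite{B}. He proved that $\gamma^*$ is the limit shape along balanced sequences provided that $\beta(u):=\sum_kb_ku^k$ has an expansion $\ln\beta(u)=\sum_ka_ku^k$ in the unit disk and, for some $\delta>0$,
\begin{equation}\label{eq:old}
\sum_{k\ge1}\frac{|a_k|}{k}<\infty,\qquad
\ln\frac{\beta(u)}{|\beta(u\e^{\mathrm it})|}\ge\delta u\,(1-\cos t)\quad(0<u<1,\ t\in\RR).
\end{equation}
These hypotheses exclude zeros of $\beta$ in the disk, and they force $b_1>0$ and $b_k\le\exp(C\sqrt k)$. Later work has treated lines with a constrained number of vertices \cite{BE}, zonotopes in higher dimension \cite{BBL}, and fluctuations under the uniform measure \cite{BM}. With direction-dependent weights, other limit shapes can be produced \cite{BZinv}. For ordinary partitions, the existence of a limit shape under multiplicative measures is studied in \cite{Y}.

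The aim of this paper is to decide exactly for which weights the limit shape is $\gamma^*$. Set
\begin{equation}\label{eq:hL}
h(y):=\max_{0\le k\le y}\ln b_k\ge0,\qquad L(y):=1+\int_1^{\max\{y,1\}}\frac{h(u)^3}{u^3}\,\dif u.
\end{equation}

\begin{theorem}\label{th:1}
For arbitrary weights, the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $\gamma^*$ is the limit shape along every balanced sequence.
\item[\rm(b)] $\gamma^*$ is the limit shape along $n=(N,N)$, $N\to\infty$.
\item[\rm(c)] $L$ is slowly varying at infinity, that is,
\begin{equation}\label{U}\tag{U}
h(y)^3=o\bigl(y^2L(y)\bigr),\qquad y\to\infty.
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{U} holds whenever $b_k\le\exp(Ck^{2/3})$, however irregular the weights are. This bound cannot be relaxed by any factor tending to infinity in the exponent (Example~\ref{ex:growth}). The next theorem shows that a macroscopic edge is the only possible obstruction.

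\begin{theorem}\label{th:2}
For arbitrary weights and any given balanced sequence, $\gamma^*$ is the limit shape if and only if\/ $\max_x\nu(x)/|n|\to0$ in $P_n$-probability.
\end{theorem}

We now drop the restriction $n_1\asymp n_2$. By symmetry we may assume that $n_1\ge n_2$. Put
\begin{equation}\label{eq:m}
m:=n_2^2/n_1,\qquad \Theta(n):=\bigl(n_1n_2L(m)\bigr)^{1/3}.
\end{equation}

\begin{theorem}\label{th:3}
Assume \eqref{U}, and consider sequences with $n_1\ge n_2\to\infty$.
\begin{itemize}
\item[\rm(a)] $\gamma^*$ is the limit shape along a given sequence if and only if $m\to\infty$ and $\nu(1,0)/n_1\to0$ in $P_n$-probability.
\item[\rm(b)] This is the case if $m\to\infty$ and $h(n_1)=o(\Theta(n))$.
\item[\rm(c)] It is the case for all sequences with $m\to\infty$ if and only if $h(k)=O(\sqrt k)$.
\end{itemize}
\end{theorem}

In particular, for all weights covered by \cite{B}, the limit shape is $\gamma^*$ if and only if $n_1=o(n_2^2)$ and $n_2=o(n_1^2)$. The scale $n_2\asymp\sqrt{n_1}$ is known to be critical in the enumeration of vector partitions; see Bureaux \cite{Bu}. For regions of endpoints, the condition in (b) is also necessary.

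\begin{theorem}\label{th:4}
Let $\phi\colon[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded, with $\phi(y)/y$ nonincreasing and at most $1$. For arbitrary weights, $\gamma^*$ is the limit shape along every sequence with $\phi(n_1)\le n_2\le n_1$ if and only if
\begin{equation}\label{eq:region}
\phi(N)^2/N\to\infty\quad\text{and}\quad h(N)=o\bigl(\Theta(N,\phi(N))\bigr),\qquad N\to\infty.
\end{equation}
\end{theorem}

Under the hypotheses of Theorem~\ref{th:3}(b) we also prove a full large deviation principle and find the asymptotics of $\ln B_n$ (Theorem~\ref{th:LDP}). When $\gamma^*$ is not the limit shape, we identify what replaces it only in one case, Example~\ref{ex:cond}.

The proofs use Sinai's product measures \cite{S}, with a direction-dependent parameter as in \cite{BZinv}. The encoding of curves by measures and the rate function follow \cite{VZ}, and the change of measure is the usual one of large deviation theory \cite{DZ}. The main departure from \cite{BZ,B} is that no local limit theorem is used. We reach the prescribed endpoint by adding a bounded number of edges, so only the values of $\beta$ on the positive axis matter. The necessity statements come from comparing a line with modifications of it.

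\subsubsection*{Layout.}
Section~\ref{sec2} contains preliminaries, and Section~\ref{sec3} gives the asymptotics of the generating function. Large deviations are treated in Section~\ref{sec4}. In Section~\ref{sec5} we study three ways in which the limit shape can fail and then prove Theorems~\ref{th:1}--\ref{th:4}. Examples are collected in Section~\ref{sec6}.

\subsubsection*{Notation.}
Limits in $n$ are taken along a sequence with $n_1,n_2\to\infty$. We write $|x|_1:=x_1+x_2$. The two coordinates of an edge are its \emph{width} and \emph{height}. The set of non-horizontal directions is $\X^\circ:=\X\setminus\{(1,0)\}$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Polygonal lines and their weights}\label{sec2}

\subsection{Encoding by measures}

For $x\in\RR_+^2\setminus\{0\}$ and $\G\in\CP$, put
\[
|x|_n:=\frac{x_1}{n_1}+\frac{x_2}{n_2},\qquad \theta_x:=\frac{x_2/n_2}{|x|_n}\in[0,1],\qquad
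W_\G:=\sum_{x\in\X}\nu(x)\,|x|_n\,\delta_{\theta_x}.
\]
Finite measures on $[0,1]$ carry the weak topology. If $\G\in\CP_n$, then $W_\G$ lies in the compact set
\[
\M:=\Bigl\{W\colon\int(1-\theta)\,\dif W=\int\theta\,\dif W=1\Bigr\}.
\]
We have $\tilde\xi(t)=\int_{[0,\,t/(1+t)]}(1-\theta,\theta)\,\dif W_\G$, and the same formula with $W^*:=2\,\dif\theta$ gives $g^*(t)$. Since $W^*$ has no atoms,
\begin{equation}\label{eq:equiv}
\dT(\tilde\G,\gamma^*)\to0\quad\Longleftrightarrow\quad W_\G\to W^*.
\end{equation}
Exchanging the two coordinates acts as $\theta\mapsto1-\theta$, so it preserves this property. Note also that every edge of $\tilde\G$ has length at most $2\dT(\tilde\G,\gamma^*)$, because $g^*$ is continuous and $g^*(0)=0$.

\begin{remark}\label{rm:H}
The distance $\dT$ dominates the Hausdorff distance \cite[\S A.1]{BZ}. Conversely, $\tilde\xi(t)$ is a point where $\tilde\G$ touches its supporting line of slope $t$, and $\gamma^*$ has exactly one such point for each $t\in[0,\infty]$. By compactness, Hausdorff convergence to $\gamma^*$ therefore implies $\dT\to0$.
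\end{remark}

For a finite measure $W$ whose absolutely continuous part has density $w$, define
\[
\A(W):=\int_0^1(w/2)^{2/3}\,\dif\theta .
\]
Up to a constant factor, this is the affine length of the corresponding curve. By Jensen's inequality, $\A\le1$ on $\M$, with equality only at $W^*$. The following dual formula is classical.

\begin{lemma}\label{lm:dual}
With the infimum taken over continuous $\psi>0$ on $[0,1]$,
\[
3\A(W)=\inf_\psi\Bigl(\int\psi\,\dif W+\int_0^1\psi^{-2}\,\dif\theta\Bigr).
\]
In particular, $\A$ is upper semicontinuous.
\end{lemma}

\begin{proof}
Since $\inf_{\psi>0}(\psi w+\psi^{-2})=3(w/2)^{2/3}$, the right-hand side is at least $3\A(W)$. For $\delta\in(0,1)$, let $\psi_\delta=\delta$ on a null set carrying the singular part of $W$. Elsewhere, let $\psi_\delta$ minimize $\psi w+\psi^{-2}$ over $[\delta,1/\delta]$. This minimum is at most $w+1$, so by dominated convergence the functional at $\psi_\delta$ tends to $3\A(W)$ as $\delta\to0$. It remains to approximate $\psi_\delta$ in $L^1(W+\dif\theta)$ by continuous functions with values in $[\delta,1/\delta]$.
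\end{proof}

\subsection{Adjusting the endpoint}

Fix a finite set $S\subset\{k\ge1\colon b_k>0\}$ with $\gcd S=1$, and an element $k_0\in S$. Put $K:=\sum_{k\in S}k$ and $b_*:=\prod_{k\in S}b_k^2>0$.

\begin{lemma}\label{lm:close}
There is $r_0$, depending only on $S$, with the following property. Let $\G\in\CP_{n-r}$ with $r_1,r_2\ge r_0$. Suppose that $\G$ uses no direction $(u,1)$ with $u\ge r_1/(2K)$ and no direction $(1,v)$ with $v\ge r_2/(2K)$. Then one can add edges $k(u_k,1)$ and $k(1,v_k)$, $k\in S$, with
\[
u_k=r_1/K+O(1),\qquad v_k=r_2/K+O(1),
\]
to obtain a line $\G^+\in\CP_n$ with $b(\G^+)=b_*b(\G)$. The map $\G\mapsto\G^+$ is injective.
\end{lemma}

\begin{proof}
For each $j\in\{0,\dots,K-1\}$ fix \emph{distinct} integers $c_k$, $k\in S$, with $\sum_kkc_k=j$. They exist: a solution exists since $\gcd S=1$, and the hyperplane $\sum_kkc_k=0$ differs from all hyperplanes $c_k=c_{k'}$, so it contains an integer vector with distinct entries, a large multiple of which can be added. Write $r_1-K=Kq+j$ and set $u_k:=q+c_k$. Define $v_k$ from $r_2$ in the same way.

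The added edges sum to $r$. If $r_0$ is large, then $u_k\ge r_1/(2K)\ge2$ and $v_k\ge r_2/(2K)\ge2$, so the new directions are distinct and unused. In $\G^+$ they are the $\#S$ directions $(u,1)$ with the largest $u$ and the $\#S$ directions $(1,v)$ with the largest $v$. Hence $\G$ can be recovered from $\G^+$.
\end{proof}

\subsection{The function $L$}

Since $h$ is nondecreasing, for $y\ge1$ we have
\begin{equation}\label{eq:dyadic}
\frac{h(y)^3}{y^2}\le\frac83\bigl(L(2y)-L(y)\bigr),\qquad
\sum_{j\ge0\colon 2^j\le y}\frac{h(2^j)^3}{4^j}\le\frac83\,L(2y).
\end{equation}
Thus slow variation of $L$ implies \eqref{U}; in particular, \eqref{U} holds if $L$ is bounded. Conversely, \eqref{U} says that $yL'(y)/L(y)\to0$, which implies slow variation. It also gives
\begin{equation}\label{eq:Potter}
1\le L(y')/L(y)\le(y'/y)^{1/4},\qquad y_0\le y\le y',
\end{equation}
for some $y_0$. Consequently, under \eqref{U} we have $h(y)=o(y)$, and $\beta(u)$ converges for $|u|<1$.

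\section{Asymptotics of the generating function}\label{sec3}

In Sections~\ref{sec3} and~\ref{sec4} the weights may depend on $n$, provided that $S$ and the $b_k$ with $k\in S$ stay fixed. The functions $\beta$, $h$ and $L$ then depend on $n$ too. This freedom is needed only for Theorem~\ref{th:2}.

\subsection{Calibration}

Put $\sigma:=(L(m)/m)^{1/3}$, so that $\Theta(n)=n_2\sigma$ and $m\sigma^3=L(m)$.

\begin{assumption}\label{as}
We have $n_1\ge n_2$, $m\to\infty$, and $\eta_n:=\sup_{u\ge m}h(u)/(u\sigma)\to0$.
\end{assumption}

For fixed weights satisfying \eqref{U}, the last requirement follows from $m\to\infty$. Indeed, $h(u)/u=o\bigl((L(u)/u)^{1/3}\bigr)$, and $L(u)/u$ is eventually decreasing by \eqref{eq:Potter}.

Define the nonincreasing functions
\[
f(s):=\ln\beta(\e^{-s}),\qquad M(t):=\int_t^\infty sf(s)\,\dif s.
\]
Keeping a single term of $\beta$, we see that
\begin{equation}\label{eq:fh}
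f(s)\ge h(u)-us,\qquad u\ge0,\ s>0.
\end{equation}
Hence $h(u)>2su$ implies $u\le f(s)/s$. For any weights, $y\ge1$ and $t\ge0$, it follows that
\begin{equation}\label{eq:LM}
L(y)-1=\int_0^\infty24s^2\,\mathrm{Leb}\{u\in[1,y]\colon h(u)>2su\}\,\dif s\le8t^3y+24M(t).
\end{equation}

\begin{lemma}\label{lm:M}
Under Assumption \ref{as}, for every fixed $c>0$,
\[
f(c\sigma)=o(m\sigma),\qquad M(c\sigma)\sim M(\sigma)\asymp L(m).
\]
Moreover, $M(\sigma)\le CL(m)$ for large $n$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $s\ge c\sigma$ and let $n$ be large. Then $h(k)\le ks/2$ for $k\ge m$, so
\begin{equation}\label{eq:fupper}
f(s)\le\max_{0\le k\le m}\bigl(h(k)-ks/2\bigr)-\ln(1-\e^{-s/2}).
\end{equation}
The first term is at most $h(m)\le\eta_nm\sigma$. The second is $O(\ln m)=o(m\sigma)$, since $\sigma\ge m^{-1/3}$. This proves the first claim, and it follows that
\begin{equation}\label{eq:Mdiff}
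M(c\sigma)-M(\sigma)=o(m\sigma^3)=o(L(m)).
\end{equation}

For $2^{j-1}<k\le2^j$, the quantity $h(k)-ks/2$ is at most $h(2^j)$, and it is nonpositive when $s\ge4h(2^j)/2^j$. Integrating \eqref{eq:fupper} and using \eqref{eq:dyadic}, we get
\[
M(\sigma)\le C+8\sum_{2^j\le2m}h(2^j)^34^{-j}\le CL(4m).
\]
Here $L(4m)-L(m)\le3m(\eta_n\sigma)^3=o(L(m))$, which gives the upper bound.

If $L(m)\ge2$, then \eqref{eq:LM} with $y=m$ and $t=\sigma/4$ gives $M(\sigma/4)\ge L(m)/64$. If $L(m)<2$, then $\sigma\le1$ and $M(\sigma/4)\ge\int_1^\infty s\ln(1+b_{k_0}\e^{-k_0s})\,\dif s>0$. In both cases $M(\sigma/4)\ge cL(m)$, and \eqref{eq:Mdiff} completes the proof.
\end{proof}

We now set
\begin{equation}\label{eq:H}
H=H_n:=\Bigl(\frac{n_1n_2M(\sigma)}{\zeta(2)}\Bigr)^{1/3},\qquad \alpha_j:=\frac H{n_j}\quad(j=1,2).
\end{equation}
By Lemma~\ref{lm:M},
\[
H\asymp\Theta(n),\qquad \ln n_1=o(H),\qquad \alpha_1\le\alpha_2\asymp\sigma,\qquad \frac{M(\sigma)}{\zeta(2)\alpha_1\alpha_2}=H.
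\]

\subsection{Sums over primitive vectors}

For a positive function $\psi$ on $[0,1]$, let
\begin{equation}\label{eq:Lambda}
\Lambda(\psi):=\sum_{x\in\X^\circ}f\bigl(\psi(\theta_x)H|x|_n\bigr)
=\ln\sum_{\G\in\CP\colon\nu(1,0)=0}b(\G)\,\e^{-H\int\psi\,\dif W_\G}.
\end{equation}

\begin{lemma}\label{lm:Lambda}
Under Assumption \ref{as}, for every continuous $\psi>0$,
\[
\Lambda(\psi)/H\to\int_0^1\psi^{-2}\,\dif\theta.
\]
\end{lemma}

\begin{proof}
Since $f$ is monotone, we may approximate $\psi$ from both sides by step functions. It is therefore enough to show that, for an interval $I\subset[0,1]$ and a constant $\lambda>0$,
\begin{equation}\label{eq:sector}
\sum_{x\in\X^\circ\colon\theta_x\in I}f(\lambda H|x|_n)=\bigl(|I|\lambda^{-2}+o(1)\bigr)H.
\end{equation}

The triangle $\{\theta_x\in I,\ H|x|_n\le s\}$ has area $|I|s^2/(2\alpha_1\alpha_2)$ and perimeter $O(s/\alpha_1)$. It contains no lattice points with $x_2\ge1$ if $s<\alpha_2$. For $s\ge\alpha_2$, the number of such points equals the area up to an error $O(s/\alpha_1)$. Let $\mathcal N(s)$ count the primitive ones. M\"obius inversion, in which only divisors $d\le s/\alpha_2$ occur, yields
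\[
\mathcal N(s)=\frac{|I|s^2}{2\zeta(2)\alpha_1\alpha_2}+O\Bigl(\frac s{\alpha_1}\ln\frac{2s}{\alpha_2}\Bigr),\qquad s\ge\alpha_2,
\]
with an absolute implied constant.

The sum in \eqref{eq:sector} equals $\int_{\alpha_2}^\infty\mathcal N(s)\,(-\lambda f'(\lambda s))\,\dif s$. Fix $R\ge2$. By Lemma~\ref{lm:M}, the range $s\le R\alpha_2$ contributes at most
\[
\mathcal N(R\alpha_2)f(\lambda\alpha_2)=O(n_1/n_2)\cdot o(m\sigma)=o(n_2\sigma)=o(H).
\]
For $s\ge R\alpha_2$ we have $\mathcal N(s)=\bigl(|I|+O(R^{-1}\ln R)\bigr)s^2/(2\zeta(2)\alpha_1\alpha_2)$. By Lemma~\ref{lm:M} again,
\[
\int_{R\alpha_2}^\infty s^2(-\lambda f'(\lambda s))\,\dif s=(R\alpha_2)^2f(\lambda R\alpha_2)+\frac{2M(\lambda R\alpha_2)}{\lambda^2}\sim\frac{2M(\sigma)}{\lambda^2}.
\]
Letting $n\to\infty$ and then $R\to\infty$ proves \eqref{eq:sector}.
\end{proof}

\section{Large deviations and the limit shape}\label{sec4}

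The horizontal edge has to be tracked separately. For $F\subset\M$, let $B_n(j,F)$ be the total weight of the lines $\G\in\CP_n$ with $\nu(1,0)=j$ and $W_\G\in F$.

\begin{proposition}\label{pr:bounds}
Let Assumption \ref{as} hold.
\begin{itemize}
\item[\rm(a)] If $F\subset\M$ is closed and nonempty, then, uniformly in $j$,
\[
B_n(j,F)\le b_j\exp\bigl\{(3\sup\nolimits_F\A+o(1))H\bigr\}.
\]
\item[\rm(b)] If $O\subset\M$ is open and nonempty, then $B_n(0,O)\ge\exp\{(3\sup_O\A-o(1))H\}$.
\item[\rm(c)] If $\delta\in(0,1)$, then $B_n(j,\M)\ge b_j\exp\{(3-3\delta-o(1))H\}$, uniformly in $j\le\delta n_1$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $W_0\in F$ and $\eps>0$. By Lemma~\ref{lm:dual}, there are a continuous $\psi>0$ and a neighborhood $U$ of $W_0$ such that
\[
\int\psi\,\dif W+\int_0^1\psi^{-2}\,\dif\theta<3\A(W_0)+\eps,\qquad W\in U.
\]
By \eqref{eq:Lambda}, $B_n(j,U)\le b_j\exp\{\Lambda(\psi)+H\sup_U\int\psi\,\dif W\}$. Now apply Lemma~\ref{lm:Lambda} and cover $F$ by finitely many such neighborhoods.

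\smallskip
We prepare (b) and (c) together. Let $w>0$ be continuous and put $\psi:=(2/w)^{1/3}$. On the lines without a horizontal edge, consider the product measure
\[
Q(\G):=b(\G)\exp\Bigl\{-H\int\psi\,\dif W_\G-\Lambda(\psi)\Bigr\}.
\]
For continuous $g$ and small $|u|$, Lemma~\ref{lm:Lambda} gives
\[
\frac1H\ln E_Q\,\e^{uH\int g\,\dif W_\G}=\frac{\Lambda(\psi-ug)-\Lambda(\psi)}H\to\int_0^1\bigl((\psi-ug)^{-2}-\psi^{-2}\bigr)\dif\theta.
\]
The limit is $u\int gw\,\dif\theta+O(u^2)$, so the exponential Chebyshev inequality shows that $W_\G\to w\,\dif\theta$ in $Q$-probability. Choose sets $G_n$ with $Q(G_n)\to1$ on which this convergence is uniform. Since $\psi w+\psi^{-2}=3(w/2)^{2/3}$,
\begin{equation}\label{eq:Gn}
\sum_{\G\in G_n}b(\G)=\exp\bigl\{(3\A(w\,\dif\theta)+o(1))H\bigr\}.
\end{equation}
Uniformly on $G_n$, the scaled endpoint tends to $(e_1,e_2):=\int(1-\theta,\theta)\,w\,\dif\theta$. Also $\max_x\nu(x)|x|_n\to0$, because the limiting measure has no atoms. Hence, for fixed $\eps>0$ and large $n$, Lemma~\ref{lm:close} applies to all $\G\in G_n$ and to any target endpoint $n'$ with $n_i'\ge(e_i+\eps)n_i$, $i=1,2$.

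\smallskip
(b) Let $W_0\in O$ and $\eps>0$. Approximate the absolutely continuous part of $W_0$ in $L^1$, and its singular part weakly, by positive continuous densities. Add the two densities and multiply by a constant slightly less than $1$. Since $\A$ is monotone and $L^1$-continuous in the density, we obtain $w$ with $e_1,e_2<1$, $\A(w\,\dif\theta)>\A(W_0)-\eps$, and
\[
W_1:=w\,\dif\theta+(1-e_1)\,\delta_0+(1-e_2)\,\delta_1\in O.
\]
Apply Lemma~\ref{lm:close} with target $n$. The added edges $k(u_k,1)$ have $\theta_x\to0$ and total mass tending to $1-e_1$. The edges $k(1,v_k)$ have $\theta_x\to1$ and total mass tending to $1-e_2$. Thus $W_{\G^+}\to W_1$ uniformly on $G_n$, and \eqref{eq:Gn} gives the claim.

\smallskip
(c) Take $w\equiv2a$ with $0<a<1-\delta$, so that $e_1=e_2=a$ and $\A(w\,\dif\theta)=a^{2/3}\ge a$. Apply Lemma~\ref{lm:close} with target $(n_1-j,n_2)$, add the edge $j(1,0)$, and let $a\uparrow1-\delta$.
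\end{proof}

\begin{theorem}\label{th:LDP}
Suppose that Assumption \ref{as} holds and $h(n_1)=o(\Theta(n))$. Then $\ln B_n\sim3H_n$, and under $P_n$ the measures $W_\G$ satisfy the large deviation principle in $\M$ with speed $H_n$ and rate function $3(1-\A)$. In particular, for each $\eps>0$ there is $c(\eps)>0$, independent of the weights, such that for large $n$
\[
P_n\{\dT(\tilde\G,\gamma^*)>\eps\}\le\e^{-c(\eps)H_n}.
\]
\end{theorem}

\begin{proof}
We have $\sum_{j\le n_1}b_j\le(n_1+1)\,\e^{h(n_1)}=\e^{o(H)}$. Parts (a) and (b) of Proposition~\ref{pr:bounds} with $F=O=\M$ give $\ln B_n\sim3H$. With general $F$ and $O$ they give the two large deviation bounds. By \eqref{eq:equiv}, the event $\{\dT>\eps\}$ forces $W_\G$ into a fixed closed set not containing $W^*$. On this set $\sup\A<1$, by compactness and upper semicontinuity.
\end{proof}

\section{Failure of the limit shape and the main theorems}\label{sec5}

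From now on the weights do not depend on $n$, unless stated otherwise.

\subsection{Rapidly growing weights}

\begin{proposition}\label{pr:fast}
If \eqref{U} fails, then there is $\eps>0$ such that, along some sequence $n=(N,N)$, the $P_n$-probability that all edges $e$ satisfy $|e|_1\le\eps N$ tends to zero.
\end{proposition}

\begin{proof}
There are $c_0>0$ and arbitrarily large $y$ with $h(y)\ge c_0y^{2/3}L(y)^{1/3}$. Replacing $y$ by an integer $k\le y$ with $\ln b_k=h(y)$, we get a sequence $k\to\infty$ along which
\[
\ln b_k\ge c_0T,\qquad T:=k^{2/3}L(k)^{1/3}.
\]
Since \eqref{U} fails, $L$ is unbounded, so $T/k^{2/3}\to\infty$. Let $N=Dk$, where $D$ is a large fixed multiple of $3$, and let $\eps D<1/(4K)$. Among the lines in $\CP_n$ with all edges satisfying $|e|_1\le\eps N$, let $\G$ have the largest weight. We may assume that such a line exists and that $b(\G)>0$. We shall construct a much heavier line. The constants $C$ below are absolute.

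Suppose that $\G$ has $q_j$ edges with multiplicity in $(2^{j-1},2^j]$, and let $N_j$ be their total $|\cdot|_1$-length. Any $q$ distinct vectors of $\X$ have total length at least $cq^{3/2}$, so $q_j\le C(N_j/2^j)^{2/3}$. By H\"older's inequality and \eqref{eq:dyadic},
\begin{equation}\label{eq:Holder}
\sum_xh(\nu(x))\le C\sum_{2^j\le2\eps N}N_j^{2/3}\,\frac{h(2^j)}{2^{2j/3}}\le CN^{2/3}L(4\eps N)^{1/3}\le CD^{2/3}T.
\end{equation}

Every edge has width at most $k$. Hence $\G$ contains $D/3$ disjoint groups of edges, each of total width between $2k$ and $3k$. By \eqref{eq:Holder}, one of these groups has $\sum h(\nu(x))\le CD^{-1/3}T$. In the same way we find a group of total height at least $2k$ that obeys the same bound. Delete the edges of both groups. Also delete the horizontal edge, if there is one; by \eqref{eq:dyadic}, this lowers $\ln b(\G)$ by at most $h(\eps N)\le C(\eps D)^{2/3}T$.

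Now insert the edge $k(1,0)$. The new endpoint is $n-r$ with $r_1,r_2\ge k$. As $\eps N<k/(2K)$, Lemma~\ref{lm:close} applies and produces $\G'\in\CP_n$ with
\[
\ln b(\G')-\ln b(\G)\ge\bigl(c_0-CD^{-1/3}-C(\eps D)^{2/3}\bigr)T+\ln b_*.
\]
Choosing $D$ large and then $\eps$ small, we make this at least $c_0T/2$ for large $k$. The probability in question is then at most $\#\CP_n\cdot\e^{-c_0T/2}$. By Theorem~\ref{th:LDP} with all weights equal to $1$, we have $\ln\#\CP_n=O(N^{2/3})=o(T)$, and the claim follows.
\end{proof}

\subsection{Thin rectangles}

In this subsection we assume that $\beta(u)$ converges for $|u|<1$, that $n_1\ge n_2\to\infty$, and that $m\le m_0$ for a constant $m_0$. Put $\ell:=n_1/n_2$, so that $n_2=m\ell\le m_0\ell$.

\begin{lemma}\label{lm:many}
There is $c_1\in(0,1)$ such that the event $G$ that $\G$ has at least $c_1n_2$ non-horizontal edges satisfies $P_n\{\G\notin G,\ \nu(1,0)\le n_1/2\}\to0$.
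\end{lemma}

\begin{proof}
Condition on $\nu(1,0)=j\le n_1/2$. We must then compare weights of lines without a horizontal edge that end at $n'=(n_1-j,n_2)$. All estimates will be uniform in $j$.

Let $c_2>0$ be small, and put $J:=\lceil c_2n_2\rceil$ and $U:=\lfloor n_1/(4k_0J)\rfloor$. For large $n$ we have $U/J\ge1/(32k_0c_2^2m)$. We can therefore fix $c_2$ so that $k_0J\le n_2/2$ and $\min\{1,b_{k_0}\}\,U/J\ge\e m_0/m$. Choose any $J$ of the edges $k_0(u,1)$, $1\le u\le U$. Their sum falls short of $n'$ by at least $(n_1/4,n_2/2)$, and $U=o(n_1)$, so Lemma~\ref{lm:close} applies. The total weight of the lines ending at $n'$ is thus at least
\begin{equation}\label{eq:manylow}
b_*\binom UJb_{k_0}^J\ge b_*\,(\e m_0/m)^{c_2n_2}.
\end{equation}

Put $\eta:=c_2/6$. For $z\in(0,1]$, the weight of the lines with fewer than $c_1n_2$ edges is at most
\[
z^{-c_1n_2}\,\e^{2\eta n_2}\prod_{x\in\X^\circ}\Bigl(1+z\bigl(\beta(\e^{-\eta(x_1/\ell+x_2)})-1\bigr)\Bigr)\le z^{-c_1n_2}\exp\{2\eta n_2+C_\eta z\ell\}.
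\]
Here we used that $\beta(u)-1=O(u)$ on $[0,\e^{-\eta}]$. Take $z=z_0m/m_0$, where $z_0\le1$ is a constant so small that $C_\eta z\ell=C_\eta z_0n_2/m_0\le\eta n_2$. Then choose $c_1\le c_2$ with $z_0^{-c_1}\le\e^{c_2/4}$. The last bound is at most $\e^{3c_2n_2/4}(m_0/m)^{c_2n_2}$, which is exponentially smaller than \eqref{eq:manylow}.
\end{proof}

The next proof uses the switching method of combinatorial enumeration. It shows that the nearly horizontal edges are too short in total to follow the parabola.

\begin{proposition}\label{pr:thin}
There is a constant $C$ such that, for all small $\eps>0$,
\[
\limsup_{n\to\infty}P_n\{\dT(\tilde\G,\gamma^*)\le\eps\}\le C\eps.
\]
\end{proposition}

\begin{proof}
Let $C_0:=4/c_1$ and $T:=1/(4\eps)>C_0$. Call a non-horizontal edge \emph{small} if its height is at most $C_0$ and its width is at most $C_0\ell$. Each of these two bounds fails for at most $c_1n_2/4$ edges, so every $\G\in G$ has at least $c_1n_2/2$ small edges. Call a non-horizontal edge $k(p,q)$ \emph{flat} if $p\ge T\ell q$. The total width of the flat edges is
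\[
X:=n_1\bigl(\tilde\xi_1(1/T)-\tilde\xi_1(0)\bigr).
\]

Let $\G\in G$. Take a flat edge $k(p,q)$, of width $a=kp$ and height $y=kq$, and a small edge $k'(p',q')$, of height $y'=k'q'$. For an integer $j$ with $a/3\le jyy'\le2a/3$, replace these two edges by
\begin{equation}\label{eq:switch}
k\,(p-jqy',\,q)\qquad\text{and}\qquad k'(p'+jq'y,\,q').
\end{equation}
The new directions are primitive, and the endpoint is unchanged. Both new edges have width at least $a/3\ge T\ell/3$. Call this operation a \emph{switching} if the new directions are distinct and are not used by $\G$. A switching preserves $b(\G)$. We count each switching with the factor $yy'$.

\emph{Switchings from a given $\G\in G$.} Both new directions have first coordinate at least $T\ell/(3C_0)$, and $\G$ uses at most $3C_0n_2/T$ such directions. The two new directions coincide for at most one $j$. So at most $6C_0n_2/T+1$ values of $j$ are excluded. The interval for $j$ has length
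\[
\frac a{3yy'}\ge\frac{T\ell}{3C_0}\ge\frac{Tn_2}{3C_0m_0}.
\]
If $T$ is large in terms of $C_0$ and $m_0$, at least $a/(6yy')$ values of $j$ remain. Summing over the pairs of edges, the count is at least $c_1n_2X/12$.

\emph{Switchings to a given line.} There are at most $(3n_2/T)^2$ choices for the ordered pair \eqref{eq:switch}. The pair determines $y$ and $y'$, and then $j$ determines $\G$. The small edge had width in $[0,C_0\ell]$, which leaves at most $C_0\ell/(yy')+1$ values of $j$. Since $yy'\le C_0n_2\le C_0m_0\ell$, the count is at most $C_0(1+m_0)\,\ell\,(3n_2/T)^2$.

Comparing the two counts, we obtain $E_n[X\mathbf 1_G]\le C\ell n_2/T^2=Cn_1/T^2$. Now $g_1^*(1/T)\ge3/(2T)$ for $T\ge5$. Hence $\dT\le\eps$ implies both $X\ge n_1/T$ and $\nu(1,0)\le n_1/2$. Markov's inequality and Lemma~\ref{lm:many} complete the proof.
\end{proof}

\subsection{A long horizontal edge}

\begin{lemma}\label{lm:hor}
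Let Assumption \ref{as} hold, and fix $\eps,\delta\in(0,1)$. Suppose that for each large $n$ in the sequence there is $k\le\delta n_1$ with
\[
\ln b_k\ge h(\eps n_1)+4\delta H_n.
\]
Then $P_n\{\nu(1,0)\le\eps n_1\}\to0$, and so $\gamma^*$ is not the limit shape.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:bounds}(a), the event has weight at most $(n_1+1)\exp\{h(\eps n_1)+(3+o(1))H\}$. By part (c), $B_n\ge b_k\exp\{(3-3\delta-o(1))H\}$. The ratio is at most $\e^{-(\delta-o(1))H}$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{th:1}]
Assume \eqref{U} and take a balanced sequence. By symmetry, let $n_1\ge n_2$. Assumption~\ref{as} holds, and $h(n_1)\le\eta_nn_1\sigma=o(\Theta(n))$. So Theorem~\ref{th:LDP} gives (a). The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) follows from Proposition~\ref{pr:fast}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
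The condition is necessary because the edges of $\tilde\G$ have length at most $2\dT$. Suppose that it holds, and let $n_1\ge n_2$, so that $m\asymp|n|$. Choose $J\to\infty$ with $J=o(m)$ and $P_n\{\max_x\nu(x)\le J\}\to1$. Conditioned on this event, $P_n$ is the multiplicative measure with the truncated weights $b_k\mathbf 1_{\{k\le J\}}$. For these weights, \eqref{eq:dyadic} gives
\[
\sup_uh(u)=h(J)\le2J^{2/3}L(m)^{1/3}=2(J/m)^{2/3}m\sigma=o(m\sigma).
\]
Since $m\sigma\le\Theta(n)$, both hypotheses of Theorem~\ref{th:LDP} are met.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
(a) If $m$ is bounded along a subsequence, then Proposition~\ref{pr:thin} rules out the limit shape. The condition on $\nu(1,0)$ is clearly necessary. Conversely, let both conditions hold, and let $F\subset\M$ be closed and nonempty with $W^*\notin F$. Choose $\delta>0$ with $\sup_F\A\le1-2\delta$. By Proposition~\ref{pr:bounds}(a),(c),
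\[
B_n(j,F)\le\e^{-(3\delta-o(1))H}B_n(j,\M)
\]
uniformly in $j\le\delta n_1$. Hence $P_n\{W_\G\in F\}\le o(1)+P_n\{\nu(1,0)>\delta n_1\}\to0$.

(b) This is contained in Theorem~\ref{th:LDP}.

(c) Note that $\Theta(n)=n_1^{1/2}m^{1/6}L(m)^{1/3}$. So (b) applies whenever $h(k)=O(\sqrt k)$ and $m\to\infty$. If $h(k)/\sqrt k$ is unbounded, let $k$ run through its record positions. Then $\ln b_k=h(k)$ and $h(k/4)\le h(k)/2$. Take $n_1=2k$, and choose $n_2$ so that $m\to\infty$ slowly enough to have $\Theta(n)=o(h(k))$. Lemma~\ref{lm:hor} applies with $\delta=1/2$ and $\eps=1/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
Write $\Theta_N:=\Theta(N,\phi(N))$. If \eqref{eq:region} holds, then so does \eqref{U}, since $\Theta_N^3\le N^2L(N)$. As $\Theta$ increases in $n_2$, Theorem~\ref{th:3}(b) applies throughout the region.

Conversely, suppose that $\gamma^*$ is the limit shape throughout the region. The region contains the diagonal, so \eqref{U} holds by Theorem~\ref{th:1}. Then $\phi(N)^2/N\to\infty$ by Theorem~\ref{th:3}(a). For large $N$ and $\rho\ge1$, we have $1\le\phi(\rho N)/\phi(N)\le\rho$, and \eqref{eq:Potter} gives
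\begin{equation}\label{eq:Theta}
\rho^{1/4}\le\Theta_{\rho N}/\Theta_N\le\rho^{3/4}.
\end{equation}

Suppose that $h(N)\ge c_0\Theta_N$ for some $c_0>0$ and infinitely many $N$. For each such $N$, let $k$ maximize $h(k)k^{-1/5}$ over $1\le k\le N$. Since $\Theta_N\ge N^{1/3}$, we have $k\to\infty$. By maximality and \eqref{eq:Theta},
\[
\ln b_k=h(k)\ge(k/N)^{1/5}h(N)\ge c_0\Theta_k,\qquad h(k/32)\le h(k)/2.
\]
Take $n=(Dk,\lceil\phi(Dk)\rceil)$ with a fixed integer $D\ge2$. By Lemma~\ref{lm:M} and \eqref{eq:Theta}, for large $k$ we have $H_n\le CD^{3/4}h(k)$, with $C$ independent of $D$. If $D$ is large, then $4H_n/D\le h(k)/2$. Lemma~\ref{lm:hor} with $\delta=1/D$ and $\eps=1/(32D)$ now gives a contradiction.
\end{proof}

\section{Examples}\label{sec6}

\begin{example}[growth bounds]\label{ex:growth}
Suppose that $b_k\le\exp(Ck^{2/3})$. Then \eqref{U} holds: either $L$ is bounded and \eqref{eq:dyadic} applies, or $h(y)^3/y^2=O(1)=o(L(y))$. This covers all bounded weights. Two cases outside \eqref{eq:old} are $\beta(u)=1+2u$, which vanishes in the unit disk, and $\beta(u)=1+u^2+u^3$, for which $b_1=0$.

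Now let $\omega(k)\to\infty$ be any positive sequence. Put $b_k=1$, except that $\ln b_k=\omega(k)k^{2/3}$ at points $j_1<j_2<\cdots$. The value $L(j_i)$ is bounded by a constant that depends only on $j_1,\dots,j_{i-1}$. We can thus choose the points successively so that $\omega(j_i)^3\ge L(j_i)$, and then \eqref{U} fails. Hence $\exp(Ck^{2/3})$ is the best possible growth bound.
\end{example}

\begin{example}[the weights of \cite{B}]
If $\sum_k|a_k|/k^2<\infty$, then $M(0)=\sum_ka_k/k^2$ is finite, and $L$ is bounded by \eqref{eq:LM}. So this condition alone gives the limit shape under $P_n$ along balanced sequences; in \cite{B} it gave the limit shape only under the product measure. If $\sum_k|a_k|/k<\infty$, as in \eqref{eq:old}, then $f(s)=O(1/s)$. By \eqref{eq:fh} we get $h(k)=O(\sqrt k)$, and Theorem~\ref{th:3}(c) applies.

Consider also $\beta(u)=\exp\{u(1-u)^{-r}\}$ with $r>0$, from \cite[\S6]{B}, for which \eqref{eq:old} requires $r<1$. Here $f(s)\sim s^{-r}$ as $s\to0$, so \eqref{eq:fh} gives $h(k)=O(k^{r/(r+1)})$. Then $h(k)\le ks/2$ for $k\ge Cs^{-r-1}$, and arguing as in \eqref{eq:fupper} we get $h(Cs^{-r-1})\ge s^{-r}/2$ for small $s$. Thus $h(k)\asymp k^{r/(r+1)}$. By Theorem~\ref{th:1}, $\gamma^*$ is the limit shape along all balanced sequences if and only if $r\le2$.
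\end{example}

\begin{example}[stretched exponential weights]
Let $\ln b_k\sim k^\kappa$ with $0<\kappa\le2/3$, and let $n_1\ge n_2$. The condition of Theorem~\ref{th:3}(b) is now necessary along each sequence. Indeed, suppose that $m\to\infty$ and $n_1^\kappa\ge c\,\Theta(n)$ along a subsequence. Take $k=\lfloor\delta n_1\rfloor$ and $\eps=\delta/2$. Then
\[
\ln b_k-h(\eps n_1)\sim(1-2^{-\kappa})\,\delta^\kappa n_1^\kappa,
\]
so Lemma~\ref{lm:hor} applies for small $\delta$. The function $L$ is bounded for $\kappa<2/3$, while $L(y)\sim\ln y$ for $\kappa=2/3$. Therefore $\gamma^*$ is the limit shape if and only if
\[
\begin{cases}
n_2/n_1^{1/2}\to\infty,&0<\kappa\le1/2,\\
n_2/n_1^{3\kappa-1}\to\infty,&1/2<\kappa<2/3,\\
n_2\ln n_1/n_1\to\infty,&\kappa=2/3.
\end{cases}
\]
\end{example}

\begin{example}[beyond the threshold]\label{ex:cond}
Let $\ln b_k\sim k^\kappa$ with $2/3<\kappa<1$, and let $n=(N,N)$. We claim that $\tilde\G$ converges in probability to the convex curve with the infinitely many edges $y_x^*\,x$, $x\in\X$, where
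\[
y_x^*:=\frac{2\,|x|_1^{-1/(1-\kappa)}}{\sum_{x'\in\X}|x'|_1^{-\kappa/(1-\kappa)}}.
\]
The series converges because $\kappa/(1-\kappa)>2$.

The set $\mathcal Y:=\{y\in\RR_+^\X\colon\sum_xy_x|x|_1\le2\}$ is compact in the product topology. By H\"older's inequality, the series $\Phi(y):=\sum_xy_x^\kappa$ converges uniformly on $\mathcal Y$, so $\Phi$ is continuous, and $y^*$ is its unique maximizer. By symmetry, $\sum_xy_x^*\,x=(1,1)$.

A line in $\CP_n$ has $O(N^{2/3})$ edges, so $\ln b(\G)\le(\Phi(\nu/N)+o(1))N^\kappa$ uniformly. On the other hand, take $\nu(x)=\lfloor Ny_x^*\rfloor$ for $|x|_1\le R$, apply Lemma~\ref{lm:close}, and let $R\to\infty$. This gives $\ln B_n\ge(\Phi(y^*)-o(1))N^\kappa$. Since $\ln\#\CP_n=o(N^\kappa)$, it follows that $\nu/N\to y^*$ in probability in $\mathcal Y$. Both $\nu/N$ and $y^*$ satisfy $\sum_xy_x|x|_1=2$. Hence $\sum_x|\nu(x)/N-y_x^*|\,|x|_1\to0$ in probability, which proves the claim.
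\end{example}

\end{document}
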